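\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of uniform estimates in nef classes]{Failure of uniform estimates for the complex Monge-Amp\`ere equation in nef classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\beta\}$ be a nef class on a compact Hermitian manifold $(X,\omega)$. Ko\l odziej and Tosatti showed that the volume bound needed for a conjecture of Tosatti and Weinkove would follow from a power bound in $1/\varepsilon$ for potentials of $\beta+\varepsilon\omega$. We prove that no such bound holds, whatever rate is allowed. Given any function $F$, we construct a projective threefold and a nef class of positive volume for which every $(\beta+\varepsilon\omega)$-plurisubharmonic function has oscillation at least $F(\varepsilon)$, for all small $\varepsilon$. The same happens for a nef line bundle on a non-K\"ahler threefold. We also find a nef class on a rational surface whose positive currents are all carried by pluripolar sets, although none of them charges a curve.
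\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, and let $\beta$ be a smooth closed real $(1,1)$-form whose Bott-Chern class is nef. The usual way to construct $\beta$-plurisubharmonic ($\beta$-psh) functions is to solve
\begin{equation}\label{eq-ma}
(\beta+\varepsilon\omega+dd^c\varphi_\varepsilon)^n=e^{\varphi_\varepsilon}f\omega^n,
\qquad \beta+\varepsilon\omega+dd^c\varphi_\varepsilon\geq 0,
\end{equation}
and to let $\varepsilon\to0$. Here $dd^c=\frac{i}{\pi}\partial\bar\partial$. If $\omega$ is not closed, the total mass in \eqref{eq-ma} differs from $\int_X\beta^n$ by torsion terms. These are bounded by $\varepsilon$ times a power of $1+\osc\varphi_\varepsilon$, where $\osc=\sup-\inf$.

For $\beta\geq0$ with $\int_X\beta^n>0$, Nguyen \cite[Lemma 3.7]{Ng} proved that
\begin{equation}\label{eq-ng}
\osc\varphi_\varepsilon\leq C\big(\log\tfrac1\varepsilon\big)^n
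\end{equation}
for small $\varepsilon$, so the torsion terms disappear in the limit. This gave the semi-positive case of the conjecture of Tosatti and Weinkove on logarithmic poles \cite{TW12}. For pluriclosed $\omega$ it also gave the semi-positive case of the conjecture of Demailly and P\u aun \cite[Conjecture 0.8]{DP}.

Two routes to general nef classes have been proposed. The first is to bound the Monge-Amp\`ere masses of all $\omega$-psh functions. This succeeds whenever such a bound exists \cite{GL,BGL}, but Xia and Zhang \cite{XZ} have recently shown that there is none on the Hopf threefold. The second is to extend \eqref{eq-ng}. Put
\[
M(\beta,\omega;\varepsilon)=\inf\{\osc u:\ u\in PSH(\beta+\varepsilon\omega)\cap L^\infty(X)\}.
\]
This is finite for every $\varepsilon>0$ because $\{\beta\}$ is nef. Ko\l odziej and Tosatti \cite[Remark 2.3 and Section 3]{KT} showed that the lower volume bound required in \cite{TW12} holds as soon as there are smooth $h_\varepsilon$ with
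\begin{equation}\label{eq-kt}
\beta+\varepsilon\omega+dd^ch_\varepsilon>0,\qquad
\varepsilon^{\delta}\|h_\varepsilon\|_\infty\to0\quad\text{for some }\delta<\tfrac1{n-2}.
\end{equation}
They left open whether the solutions of Monge-Amp\`ere equations such as \eqref{eq-ma} satisfy \eqref{eq-kt}.

Our main result is that in general no functions do, and that the same is true for every other rate. Throughout the paper $F:(0,\infty)\to[1,\infty)$ is an arbitrary non-increasing function.

\begin{theorem}\label{thm-A}
For every $F$ and every $n\geq3$ there are a projective manifold $X$ of dimension $n$ and a smooth closed real $(1,1)$-form $\beta$, with $\{\beta\}$ nef and $\int_X\beta^n>0$, such that for each Hermitian metric $\omega$,
\begin{equation}\label{eq-main}
M(\beta,\omega;\varepsilon)\geq F(\varepsilon)\qquad\text{for all sufficiently small }\varepsilon>0.
\end{equation}
\end{theorem}

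Since \eqref{eq-main} holds for all small $\varepsilon$, the condition \eqref{eq-kt} cannot be recovered by passing to a subsequence. Nor does it help to choose the right hand side of the equation carefully.

\begin{corollary}\label{cor-A}
Let $X,\beta,\omega$ be as in Theorem~\ref{thm-A} and let $\varepsilon$ be small. For every $0\leq f\in L^p(\omega^n)$, $p>1$, with $\int_Xf\omega^n>0$, the continuous solution of \eqref{eq-ma} satisfies $\osc\varphi_\varepsilon\geq F(\varepsilon)$.
\end{corollary}

The class in Theorem~\ref{thm-A} is that of an $\bR$-divisor. Outside the K\"ahler category the phenomenon occurs for line bundles.

\begin{theorem}\label{thm-B}
For every $F$ there are a compact complex threefold $X$ with $b_1(X)=1$ and a nef holomorphic line bundle on $X$, with a curvature form $\beta$, such that \eqref{eq-main} holds for each Hermitian metric $\omega$.
\end{theorem}

Both theorems come from a class on a rational surface for which even the Dirichlet energy cannot be controlled.

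\begin{theorem}\label{thm-C}
Let $C\subset\bP^2$ be a smooth cubic and let $G:(0,\infty)\to(0,\infty)$ be non-increasing. There is a dense set of ten-tuples of points of $C$ for which the blow-up $S$ of $\bP^2$ at these points has the following properties. Write $h$ for the class of a line and $e_1,\dots,e_{10}$ for the exceptional classes. Then
\begin{equation}\label{eq-x}
x=10h-3(e_1+\dots+e_{10})+\sqrt5\,(e_1-e_2)
\end{equation}
is nef, and there are a smooth form $\beta\in x$ and a K\"ahler form $\omega$ such that:
\begin{itemize}
\item[(i)] for all small $\varepsilon>0$ and all $u\in PSH(\beta+\varepsilon\omega)$,
\[
\int_S du\wedge d^cu\wedge\omega>G(\varepsilon);
\]
\item[(ii)] every closed positive current in $x$ is carried by a pluripolar set and puts no mass on any curve.
\end{itemize}
\end{theorem}

Part (ii) may be compared with the example of Demailly, Peternell and Schneider \cite[Example 1.7]{DPS}, in which the only positive current of a nef class is a curve. Currents carried by pluripolar sets were studied by McCleerey \cite{Mc} in connection with transcendental Morse inequalities; see also the discussion in \cite{To}. In the opposite direction, Filip and Tosatti \cite{FT} obtained continuous potentials for the irrational isotropic nef divisor classes on certain projective K3 surfaces.

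The idea of the proof is as follows. On a dense union of hypersurfaces in the space of ten-tuples, $x$ is slightly negative on a curve of large degree. This failure of openness of nefness was discovered by Lesieutre \cite{Le}, for another irrational class on the same surfaces. Close to such a hypersurface the curve no longer exists, but potentials must still be very negative near the place where it was. We choose a configuration which lies on none of the hypersurfaces and is extremely close to infinitely many of them. To obtain the estimate for \emph{all} small $\varepsilon$ we pass from each hypersurface to the next through their intersection. This device is borrowed from Khintchine's construction of singular vectors in Diophantine approximation \cite{Kh}.

\begin{remark}
We neither prove nor disprove the conjectures of Demailly-P\u aun and Tosatti-Weinkove, and our examples are not counterexamples to them. What we show is that they cannot be proved in general through an estimate of the type \eqref{eq-ng} or \eqref{eq-kt}, because such estimates fail even for classes which satisfy the conjectures.
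\end{remark}

The paper is arranged as follows. Section~\ref{S1} contains the energy estimates on K\"ahler surfaces. In Section~\ref{S2} we determine the curves on which $x$ is negative. Theorem~\ref{thm-C} is proved in Section~\ref{S3}, and the other results are deduced from it in Section~\ref{S4}.

\section{Energy estimates on compact K\"ahler surfaces}\label{S1}

Let $(S,\omega)$ be a compact K\"ahler surface and $\theta$ a smooth closed real $(1,1)$-form. For $u\in PSH(\theta)$ with $\sup_Su=0$ and $0<t<\infty$, put
\[
u_t=\max(u,-t),\qquad I_t(u)=\int_Sdu_t\wedge d^cu_t\wedge\omega,\qquad
\sigma_u=(\theta+dd^cu)\wedge\omega .
\]
We also put $I_\infty(u)=\sup_tI_t(u)$. This is the Dirichlet integral of $u$, which may be infinite.

\begin{lemma}\label{lem-energy}
Suppose $-K\omega\leq\theta\leq K\omega$. There is $A=A(S,\omega,K)$ such that
\[
\Big|I_t(u)-\int_S\min(-u,t)\,d\sigma_u\Big|\leq A .
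\]
In particular, after enlarging $A$,
\begin{gather}
I_t(u)\geq t\,\sigma_u(\{u=-\infty\})-A,\label{eq-lower}\\
\lim_{t\to\infty}I_t(u)/t=\sigma_u(\{u=-\infty\}),\label{eq-limit}\\
I_\infty(u)\leq A(1+\osc u).\label{eq-osc}
\end{gather}
\end{lemma}

\begin{proof}
The functions $u$ and $u_t$ are $K\omega$-psh. Each of them equals, at every point, its mean value plus the Green potential of its Laplacian. By the symmetry of the Green kernel and Tonelli's theorem,
\[
\int_Su_t\,dd^cu\wedge\omega=\int_Su\,dd^cu_t\wedge\omega .
\]
The measure $dd^cu_t\wedge\omega$ is positive up to a smooth form. By monotone convergence the right hand side is therefore the limit, as $s\to\infty$, of
\[
\int_Su_s\,dd^cu_t\wedge\omega=-\int_Sdu_s\wedge d^cu_t\wedge\omega=-I_t(u)\qquad(s\geq t).
\]
Thus $I_t(u)=\int_S(-u_t)\,d\sigma_u+\int_Su_t\,\theta\wedge\omega$. The last integral is uniformly bounded, since normalised $K\omega$-psh functions are bounded in $L^1$. The three consequences follow because $\sigma_u$ is a positive measure of mass $\int_S\theta\wedge\omega$.
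\end{proof}

We shall use the following standard consequence of Siu's decomposition and Demailly's regularisation theorem \cite{De}; see also \cite{Bo}.

\begin{lemma}\label{lem-siu}
Let $T$ be a closed positive $(1,1)$-current on $S$. If $T$ puts no mass on curves, then $\{T\}$ is nef. If $D$ is an irreducible curve and $\nu$ is the generic Lelong number of $T$ along $D$, then $T\geq\nu[D]$ and $\{T\}\cdot D\geq\nu D^2$.
\end{lemma}

If $T=\theta+dd^cu$ and $\nu>0$, then $u=-\infty$ on $D$. So \eqref{eq-lower} gives
\begin{equation}\label{eq-curve}
I_t(u)\geq t\,\nu\int_D\omega-A,\qquad I_\infty(u)=\infty .
\end{equation}

Next we let the surface vary. Let $\cS\to B$ be a proper holomorphic submersion whose fibres $S_p$ are connected surfaces. Let $\omega_p$ and $\beta_p$ be the restrictions to $S_p$ of a K\"ahler form and of a smooth closed real $(1,1)$-form on $\cS$. For $\varepsilon\geq0$ and $0<t\leq\infty$ define
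\[
\cI_t(p,\varepsilon)=\inf\big\{I_t(u):\ u\in PSH(S_p,\beta_p+\varepsilon\omega_p),\ \sup u=0\big\},
\]
with $\inf\emptyset=+\infty$. This is non-increasing in $\varepsilon$.

\begin{proposition}\label{prop-lsc}
For fixed $t$ and $\varepsilon$, the function $p\mapsto\cI_t(p,\varepsilon)\in[0,+\infty]$ is lower semi-continuous.
\end{proposition}

\begin{proof}
Let $p_j\to p$, and let $u_j$ be normalised $(\beta_{p_j}+\varepsilon\omega_{p_j})$-psh functions with $I_t(u_j)\leq M<\infty$. We must find such a function on $S_p$.

Cover $S_p$ by finitely many holomorphic product charts $V_\alpha\times B'$ of $\cS$, where each $V_\alpha$ is a ball in $\bC^2$, so that smaller concentric balls still cover all nearby fibres. In each chart $u_j+K|z|^2$ is psh and bounded above, with $K$ independent of $j$. After passing to a subsequence, in each chart $u_j$ either tends to $-\infty$ locally uniformly or converges in $L^1_{loc}$.

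The transition maps of $S_{p_j}$ converge smoothly to those of $S_p$. Hence overlapping charts have the same alternative, and their limits agree. As $S_p$ is connected and $\sup u_j=0$, the first alternative does not occur. We get a limit $u\in PSH(\beta_p+\varepsilon\omega_p)$, and $\sup u=0$ by Hartogs' lemma.

For finite $s\leq t$, the functions $\max(u_j,-s)$ are bounded in $W^{1,2}_{loc}$ in each chart, so they converge weakly there to $\max(u,-s)$. Using a partition of unity on $\cS$ and the weak lower semi-continuity of the Dirichlet integral, we get $I_s(u)\leq M$. Hence $I_t(u)\leq M$.
\end{proof}

\section{Ten points on a cubic}\label{S2}

Fix a smooth cubic $C\subset\bP^2$, with the group law whose origin is a flex. Let $B\subset C^{10}$ be the set of ten-tuples of distinct points. Let $\cS\to B$ be the blow-up of $\bP^2\times B$ along the ten tautological sections.

We identify each $H^2(S_p,\bZ)$ with the lattice $\Lambda$ spanned by $h,e_1,\dots,e_{10}$. Every class in $\Lambda$ comes from a line bundle on $\cS$. The canonical class is $k=-3h+\sum e_i$, with $k^2=-1$, and the strict transform $C_p$ of $C$ has class $-k$. Since $\Lambda$ has signature $(1,10)$, any two elements of
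\[
\mathcal P=\{y\in\Lambda_\bR:\ y^2\geq0,\ y\cdot h\geq0\}
\]
have non-negative product, and the product vanishes only if they are linearly dependent.

Put $a=10h-3\sum e_i$ and $r=e_1-e_2$. Then
\[
a^2=10,\qquad r^2=-2,\qquad a\cdot r=a\cdot k=r\cdot k=0 .
\]
The class \eqref{eq-x} is $x=a+\sqrt5\,r$. It satisfies $x^2=x\cdot k=0$ and $x\in\mathcal P$.

Choose smooth metrics on the line bundles $\cO(a)$ and $\cO(r)$ over $\cS$. Let $\beta_p$ be the restriction to $S_p$ of the form $c_1(\cO(a))+\sqrt5\,c_1(\cO(r))$. The manifold $\cS$ is quasi-projective, so it has a K\"ahler form which dominates the pull-back of the Fubini-Study form in the class $h$. Let $\omega_p$ be its restriction to $S_p$. The class $\kappa=\{\omega_p\}\in\Lambda_\bR$ does not depend on $p$, and
\begin{equation}\label{eq-kappa}
\kappa\cdot D\geq h\cdot D\quad\text{for every effective divisor }D\subset S_p .
\end{equation}

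A \emph{root} is a class $\delta\in\Lambda$ with $\delta^2=-2$ and $\delta\cdot k=0$. For $y=dh-\sum m_ie_i$ write $\mathbf m(y)=(m_1,\dots,m_{10})$. The map $\mathbf m$ is injective on $k^\perp$, where $3d=\sum m_i$. For a root $\delta$ with $\mathbf m(\delta)=(m_i)$, set
\[
Z_\delta=\Big\{p\in B:\ \sum m_ip_i=0\text{ in }C\Big\}.
\]
This is the set of $p$ for which $\cO(\delta)|_{C_p}$ is trivial. It is a closed smooth hypersurface of $B$, possibly empty. If $\delta'\neq\pm\delta$ is another root, then $\mathbf m(\delta)$ and $\mathbf m(\delta')$ are linearly independent, so $Z_\delta\cap Z_{\delta'}$ is nowhere dense in $Z_\delta$. By Baire's theorem
\[
Z_\delta^\circ=Z_\delta\setminus\bigcup_{\delta'\neq\pm\delta}Z_{\delta'}
\]
is dense in $Z_\delta$.

The next two lemmas belong to the classical theory of anticanonical surfaces (see \cite{Ha}). We include their short proofs.

\begin{lemma}\label{lem-nef}
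Let $D\subset S_p$ be an irreducible curve with $x\cdot D<0$. Then its class $\delta$ is a root and $p\in Z_\delta$. In particular, $x$ is nef on $S_p$ if $p$ lies in no $Z_\delta$.
\end{lemma}

\begin{proof}
As $x\cdot k=0$ we have $D\neq C_p$, so $k\cdot D\leq0$. As $x\in\mathcal P$ and $h\cdot D\geq0$, we have $D^2<0$. By adjunction, $(D^2,k\cdot D)$ is $(-1,-1)$ or $(-2,0)$.

In the first case $(D-k)^2=0$ and $h\cdot(D-k)>0$. Then $x\cdot D=x\cdot(D-k)\geq0$, a contradiction. In the second case $\delta$ is a root and $D$ is disjoint from $C_p$, so $\cO(\delta)|_{C_p}$ is trivial.
\end{proof}

By Kleiman's theorem, nefness on curves agrees here with the analytic notion.

\begin{lemma}\label{lem-eff}
If $\delta$ is a root with $h\cdot\delta>0$ and $p\in Z_\delta$, then $\delta$ is effective on $S_p$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\to\cO(\delta+k)\to\cO(\delta)\to\cO_{C_p}\to0 .
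\]
The classes $-\delta$ and $k-\delta$ are negative against $h$. By Serre duality, $H^2(\cO(\delta+k))=H^2(\cO(\delta))=0$. Hence $H^1(\cO(\delta))$ maps onto $H^1(\cO_{C_p})\neq0$. By Riemann-Roch $\chi(\cO(\delta))=0$, so $h^0(\cO(\delta))=h^1(\cO(\delta))>0$.
\end{proof}

The roots that we need come from Pell's equation. Let $\lambda=9+4\sqrt5$. For $m\geq1$ define positive integers $\alpha_m,\gamma_m$ and a class $\delta_m$ by
\[
\gamma_m+\sqrt5\,\alpha_m=\lambda^m,\qquad \delta_m=\alpha_ma+\gamma_mr .
\]
Then $\gamma_m-\sqrt5\,\alpha_m=\lambda^{-m}$ and $\gamma_m^2-5\alpha_m^2=1$. So $\delta_m$ is a root, and
\begin{equation}\label{eq-pell}
x\cdot\delta_m=-2\sqrt5\,\lambda^{-m},\qquad
h\cdot\delta_m=\sqrt5\,(\lambda^m-\lambda^{-m}),\qquad
\delta_m/\alpha_m\to x .
\end{equation}
We write $Z_m$ for $Z_{\delta_m}$.

\begin{lemma}\label{lem-dense}
Let $U\subset B$ be open and non-empty. Then $U\cap Z_m\neq\emptyset$ for all large $m$. If $U\cap Z_l\neq\emptyset$, then $U\cap Z_l\cap Z_m\neq\emptyset$ for all large $m$.
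\end{lemma}

\begin{proof}
We prove the second statement; for the first, drop the conditions involving $l$. Write $C=\bC/\Gamma$, and let $R$ be such that every point of $\bC$ is within distance $R$ of $\Gamma$. Let $p\in U\cap Z_l$.

The classes $x$ and $\delta_l$ are linearly independent. So there is $v\in\bR^{10}$ with $\langle\mathbf m(\delta_l),v\rangle=0$ and $\langle\mathbf m(x),v\rangle\neq0$. By \eqref{eq-pell}, $c_m=\langle\mathbf m(\delta_m),v\rangle$ satisfies $|c_m|\to\infty$.

For small $z\in\bC$ the point $p+zv$ lies in $U\cap Z_l$. Replacing $p$ by $p+zv$ adds $c_mz$ to the sum which defines $Z_m$. Thus $p+zv\in Z_m$ for some $z$ with $|z|\leq R/|c_m|$.
\end{proof}

For large $m$ the set $Z_m$ is non-empty, so $\kappa\cdot\delta_m\geq h\cdot\delta_m>0$ by Lemma~\ref{lem-eff} and \eqref{eq-kappa}. From now on we consider only such $m$, and put
\[
\varepsilon_m=\frac{-x\cdot\delta_m}{2\,\kappa\cdot\delta_m}>0 .
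\]
By \eqref{eq-pell}, $\varepsilon_m\to0$.

\begin{proposition}\label{prop-special}
\begin{itemize}
\item[(a)] If $p\in Z_m$, then $\cI_\infty(p,\varepsilon_m)=+\infty$.
\item[(b)] If $p\in Z_m^\circ$, then $\cI_t(p,0)>3t$ for all large finite $t$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The class $\delta_m$ is effective and $(x+\varepsilon_m\kappa)\cdot\delta_m<0$. So there is an irreducible curve $D$ with $(x+\varepsilon_m\kappa)\cdot D<0$. By Lemma~\ref{lem-siu}, any positive current in $x+\varepsilon_m\kappa$ has a positive Lelong number along $D$. Now apply \eqref{eq-curve}.

(b) In the same way there is an irreducible curve $D$ with $x\cdot D<0$. By Lemma~\ref{lem-nef} and the definition of $Z_m^\circ$, its class is $\pm\delta_m$. It is $\delta_m$, because $h\cdot D\geq0$.

Let $\nu$ be the generic Lelong number along $D$ of a positive current in $x$. Lemma~\ref{lem-siu} gives $x\cdot\delta_m\geq-2\nu$. By \eqref{eq-kappa} and \eqref{eq-pell},
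\[
\nu\int_D\omega_p\geq\sqrt5\,\lambda^{-m}\cdot\sqrt5\,(\lambda^m-\lambda^{-m})=5(1-\lambda^{-2m})>4 .
\]
By \eqref{eq-curve} we get $\cI_t(p,0)\geq4t-A$, where $A$ depends only on $p$.
\end{proof}

The constant $3$ in (b) does not depend on $m$. This is what will give part (ii) of Theorem~\ref{thm-C}.

\section{Nef classes with large potentials}\label{S3}

We keep the notation of Section~\ref{S2}. We first choose the ten points.

\begin{proposition}\label{prop-choice}
Let $G:(0,\infty)\to(0,\infty)$ be non-increasing. Every non-empty open set $U\subset B$ contains a point $p$ such that:
\begin{itemize}
\item[(1)] $p$ lies in no $Z_\delta$;
\item[(2)] $\cI_\infty(p,\varepsilon)>G(\varepsilon)$ for all small $\varepsilon>0$;
\item[(3)] $\cI_{t_j}(p,0)>3t_j$ for a sequence $t_j\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Enumerate the roots as $\rho_1,\rho_2,\dots$. We construct open sets $U=U_1\Supset U_2\Supset\cdots$, integers $m_1<m_2<\cdots$ with $\varepsilon_{m_j}$ decreasing, and numbers $t_j\geq j$. They will satisfy $U_j\cap Z_{m_j}\neq\emptyset$ and, for every $p\in\overline{U_{j+1}}$,
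\begin{equation}\label{eq-step}
p\notin Z_{\rho_j},\qquad
\cI_\infty(p,\varepsilon_{m_j})>G(\varepsilon_{m_{j+1}}),\qquad
\cI_{t_j}(p,0)>3t_j .
\end{equation}
Lemma~\ref{lem-dense} provides $m_1$. Suppose that $U_j$ and $m_j$ have been chosen.

Pick $q\in U_j\cap Z_{m_j}^\circ$. By Proposition~\ref{prop-special}(b) there is $t_j\geq j$ such that the third condition in \eqref{eq-step} holds at $q$. By Proposition~\ref{prop-lsc} it holds on an open neighbourhood $U'\subset U_j$ of $q$.

Since $U'$ meets $Z_{m_j}$, Lemma~\ref{lem-dense} gives $m_{j+1}>m_j$ and a point
\[
q'\in U'\cap Z_{m_j}\cap Z_{m_{j+1}} .
\]
We take $m_{j+1}$ so large that $\varepsilon_{m_{j+1}}<\varepsilon_{m_j}$ and $\delta_{m_{j+1}}\neq\pm\rho_j$. The number $G(\varepsilon_{m_{j+1}})$ is now fixed. On the other hand $q'$ still lies on $Z_{m_j}$, so $\cI_\infty(q',\varepsilon_{m_j})=+\infty$ by Proposition~\ref{prop-special}(a). By Proposition~\ref{prop-lsc}, the second condition in \eqref{eq-step} holds on an open neighbourhood $U''\subset U'$ of $q'$.

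Finally, $U''$ meets $Z_{m_{j+1}}$, in which $Z_{\rho_j}$ is nowhere dense. Let $U_{j+1}\Subset U''\setminus Z_{\rho_j}$ be a small ball centred at a point of $Z_{m_{j+1}}$. This completes the induction.

Let $p$ be a point of the intersection of the nested compact sets $\overline{U_j}$, $j\geq2$. Then (1) and (3) hold. If $0<\varepsilon\leq\varepsilon_{m_1}$, choose $j$ with $\varepsilon_{m_{j+1}}\leq\varepsilon\leq\varepsilon_{m_j}$. By monotonicity,
\[
\cI_\infty(p,\varepsilon)\geq\cI_\infty(p,\varepsilon_{m_j})>G(\varepsilon_{m_{j+1}})\geq G(\varepsilon),
\]
which is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Take $p$ from Proposition~\ref{prop-choice}, and put $S=S_p$, $\beta=\beta_p$, $\omega=\omega_p$. By (1) and Lemma~\ref{lem-nef}, $x$ is nef. Statement (i) is (2).

We prove (ii). By (3) and \eqref{eq-limit},
\begin{equation}\label{eq-charge}
\text{every closed positive current in $x$ charges a pluripolar set.}
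\end{equation}
We also need the following observation:
\begin{equation}\label{eq-extremal}
\text{if $y$ is nef and $x-y$ is pseudo-effective, then $y=\mu x$ with $\mu\geq0$.}
\end{equation}
Indeed $0\leq x\cdot y\leq x^2=0$, and both $x$ and $y$ belong to $\mathcal P$.

Let $T=\beta+dd^cu\geq0$, and let $T'=\mathbf 1_{\{u>-\infty\}}T$ be its non-pluripolar part. This current is positive, puts no mass on pluripolar sets, and is closed by \cite[Theorem 1.8]{BEGZ}. By Lemma~\ref{lem-siu} its class is nef, so $\{T'\}=\mu x$ by \eqref{eq-extremal}. If $\mu>0$, then $T'/\mu$ contradicts \eqref{eq-charge}. Hence $\mu=0$ and $T'=0$. That is, $T$ is carried by $\{u=-\infty\}$.

Now let $T=R+\sum\nu_i[D_i]$ be the Siu decomposition, with $\nu_i>0$. As before $\{R\}=\mu x$ for some $\mu\geq0$. Since $x$ is nef and $x\cdot\{T\}=0$, we have $x\cdot D_i=0$ for each $i$. The numbers $a\cdot D_i$ and $r\cdot D_i$ are integers and $\sqrt5$ is irrational, so $a\cdot D_i=0$. Intersecting the decomposition with $a$ gives $10=10\mu$. Thus $\mu=1$, and the divisorial part vanishes.
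\end{proof}

\section{Applications}\label{S4}

Fix $F$, and let $S,\beta_S,\omega_S$ be given by the proof of Theorem~\ref{thm-C} with
\[
G(\varepsilon)=F(\varepsilon^2)/\varepsilon .
\]
This choice makes the estimate insensitive to a change of metric.

\begin{lemma}\label{lem-robust}
For each $K>0$ we have $M(\beta_S,K\omega_S;\varepsilon)\geq F(\varepsilon)$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $v$ be a bounded $(\beta_S+K\varepsilon\omega_S)$-psh function with $\sup v=0$. For small $\varepsilon$ we have $(K\varepsilon)^2\leq\varepsilon$. Theorem~\ref{thm-C}(i) and \eqref{eq-osc} give
\[
\frac{F(\varepsilon)}{K\varepsilon}\leq G(K\varepsilon)<I_\infty(v)\leq A(1+\osc v),
\]
with $A$ independent of $v$ and of small $\varepsilon$. If also $AK\varepsilon\leq\frac12$, then $\osc v\geq2F(\varepsilon)-1\geq F(\varepsilon)$.
\end{proof}

\subsection{Classes of positive volume}

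\begin{proof}[Proof of Theorem~\ref{thm-A}]
Let $H$ be a very ample line bundle on $S$, and let $\pi:Y=\bP(\cO\oplus H)\to S$ be the bundle of one-dimensional quotients. The line bundle $\cO_Y(1)$ is globally generated. Let $\eta\geq0$ be the curvature form defined by a basis of its sections, so that $\int_Y\eta^3=H^2>0$. Let $S_0\simeq S$ be the section of $\pi$ given by the quotient $\cO$. The bundle $\cO_Y(1)$ is trivial on $S_0$, hence $\eta|_{S_0}=0$.

Put
\[
X=Y\times\bP^{n-3},\qquad \beta=\eta+\pi^*\beta_S+\omega_{FS},
\]
where the last term is absent if $n=3$. The class of $\beta$ is a sum of nef classes on a projective manifold. So it is nef, and
\[
\int_X\beta^n\geq\int_X(\eta+\omega_{FS})^n>0 .
\]

Let $\omega$ be a Hermitian metric on $X$, and identify $S$ with $S_0\times\{\mathrm{pt}\}$. Then $\beta|_S=\beta_S$, and $\omega|_S\leq K\omega_S$ for some $K$. A bounded $(\beta+\varepsilon\omega)$-psh function on $X$ restricts to a bounded $(\beta_S+K\varepsilon\omega_S)$-psh function on $S$. Thus \eqref{eq-main} follows from Lemma~\ref{lem-robust}.
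\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-A}]
Since $\{\beta\}$ is nef, $\beta+\varepsilon\omega+dd^cg$ is a Hermitian metric for some smooth $g$. By \cite[Theorem 0.1]{Ng}, applied to this metric, \eqref{eq-ma} has a unique continuous solution. Its oscillation is at least $M(\beta,\omega;\varepsilon)$.
\end{proof}

The same bound applies to the envelopes used in \cite{KT}, and to the solutions of the equation without the exponential factor. Taking $F(\varepsilon)=e^{1/\varepsilon}$, we see that \eqref{eq-kt} fails for every $\delta$ and every choice of $h_\varepsilon$.

\subsection{Line bundles on non-K\"ahler threefolds}

On a suitable principal elliptic bundle, the irrational part of $x$ is the curvature class of a flat, non-unitary line bundle.

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Let $N=\cO_S(r)$, with the metric chosen in Section~\ref{S2}, so that
\[
\beta_S=c_1(\cO(a))+\sqrt5\,c_1(N).
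\]
Let $N^\times$ be the complement of the zero section, and put
\[
X=N^\times/(v\sim2v).
\]
The projection $\pi:X\to S$ is a holomorphic principal bundle with group $E=\bC^*/2^\bZ$. As a smooth manifold, $X$ is the product of a circle with the unit circle bundle of $N$. The surface $S$ is simply connected and $r\neq0$ in $H^2(S,\bR)$. So the Gysin sequence gives $b_1(X)=1$.

For $s\in\bR$ let $P_s\to X$ be the quotient of $N^\times\times\bC$ by $(v,w)\sim(2v,2^sw)$. It is a holomorphic line bundle, and $|w|\,|v|^{-s}$ defines a norm on it. Its curvature form is
\[
s\,dd^c\log|v|=-s\,\pi^*c_1(N).
\]
Hence $L=\pi^*\cO(a)\otimes P_{-\sqrt5}$ has the curvature form $\beta=\pi^*\beta_S$. In particular $L$ is nef.

Let $\omega$ be a Hermitian metric on $X$. Cover $S$ by finitely many open sets $V$ such that $\pi$ is holomorphically trivial near $\overline V$. There is $K$ such that $\omega\leq K\omega_S$ on every slice $V\times\{\zeta\}$, $\zeta\in E$.

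Let $u$ be a bounded $(\beta+\varepsilon\omega)$-psh function on $X$. Its restriction to each slice is $(\beta_S+K\varepsilon\omega_S)$-psh. Let $\bar u$ be the average of $u$ over the fibres with respect to Haar measure. It does not depend on the trivialisations. So $\bar u$ is a bounded $(\beta_S+K\varepsilon\omega_S)$-psh function on $S$. By Lemma~\ref{lem-robust}, $\osc u\geq\osc\bar u\geq F(\varepsilon)$ for all small $\varepsilon$.
\end{proof}

\end{document}
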